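\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\hhat}{\widehat{h}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title[Unlikely collisions of orbits]{Unlikely Collisions of Orbits in Multi-Parameter Families of Polynomials}
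\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an algebraic family of polynomials in normal form, of dimension $m\ge 2$ and defined over $\Qbar$. Let $c_1,\dots,c_m,a_1,\dots,a_r$ be rational numbers which satisfy no dynamical relation identically on $V$. We show that, outside a proper Zariski closed subset of $V$, if all the $c_i$ are preperiodic then the $a_j$ satisfy no dynamical relation; in particular their orbits are infinite and pairwise disjoint. This is a case of the dynamical Zilber--Pink problem, in arbitrary dimension and degree, which lies beyond the relative Manin--Mumford and Bogomolov theorems. We also give versions for algebraic starting points and for critical points.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The principle of \emph{unlikely intersections} predicts that a variety of dimension $m$ cannot satisfy $m+1$ independent special conditions on a Zariski dense set, unless there is a structural reason. For subvarieties of a torus the principle has two levels. At the Manin--Mumford level, each condition says that a coordinate is a root of unity. At the Zilber--Pink level, a condition may be any multiplicative relation among the coordinates (see \cite{BMZ, Zannier}). This paper is about the second level in arithmetic dynamics.

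The first level is now well understood. Following work of Masser and Zannier \cite{MZ} on elliptic curves, Baker and DeMarco \cite{BD11, BD13} studied two simultaneously preperiodic points in one-parameter families of polynomials; see also \cite{FG}. Ghioca, Hsia and Tucker \cite{GHT} raised the problem of $m+1$ points in an $m$-parameter family, and solved it for three constant points in the family $z^d+t_1z+t_2$. Ghioca, Hsia and Nguyen \cite{GHN} solved it for $m+1$ constant points in the family
\begin{equation}
\label{GHT family}
z^d+t_1z^{m-1}+\cdots+t_{m-1}z+t_m \qquad (d>m\ge 2).
\end{equation}
In a recent preprint, Ji and Xie \cite{JX} prove the dynamical Andr\'e--Oort conjecture. They also prove the relative Manin--Mumford and Bogomolov conjectures of DeMarco and Mavraki \cite{DM} for products of non-exceptional rational maps over any base.

To describe the second level, call $x_1,\dots,x_n$ \emph{independent} for a polynomial $f$ if the orbit of $(x_1,\dots,x_n)$ under $f\times\cdots\times f$ is Zariski dense in $\bA^n$. Independent points have infinite, pairwise disjoint orbits. Let $\cP_d\cong\bA^{d-1}$ be the space of polynomials of degree $d\ge2$ in \emph{normal form}, that is, monic and without a term in $z^{d-1}$. We write $f_t$ for the polynomial with parameter $t$. Marked points are \emph{independent on} an irreducible family $V$ if they are independent for its geometric generic member.

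\begin{question}
\label{ZP question}
Let $V\subset\cP_d$ be irreducible of dimension $m$, and let $x_1,\dots,x_n$ be marked points which are independent on $V$. Consider the parameters $t\in V$ at which no $n-m$ of these points remain independent for $f_t$. Do these parameters lie in a proper Zariski closed subset of $V$?
\end{question}

\begin{remark}
The new difficulty is a \emph{collision} $f_t^k(x_i)=f_t^k(x_j)$, which does not make any canonical height small. A relation $f_t^k(x_i)=x_j$ with $k$ large does make the height of $x_i$ small. This fact underlies the Zilber--Pink theorems of Ghioca and Nguyen \cite{GN} for periodic subvarieties of a fixed map, and the theorem of Ghioca and Shadgar \cite{GS} on orbits reaching a fixed target in the family \eqref{GHT family}. Collisions in one-parameter families are studied in \cite{DGKNTY}, where bounded height is proved in certain cases. Schmidt \cite{Schmidt} treats related problems for a fixed polynomial.
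\end{remark}

We answer Question~\ref{ZP question} for constant starting points when $m$ of the conditions produce points of small height and the last condition is arbitrary. Let $\hhat_t$ be the canonical height of $f_t$, and let $h(t)$ be the Weil height of its vector of coefficients.

\begin{thm}
\label{main result}
Let $V\subset\cP_d$ be an irreducible subvariety of dimension $m\ge1$ defined over $\Qbar$, and let $c_1,\dots,c_m,a_1,\dots,a_r\in\Qbar$ be independent on $V$. Assume one of the following:
\begin{itemize}
\item[(i)] under each embedding $\Qbar\hookrightarrow\C$, every real line through $0$ which contains all the $c_i$ also contains all the $a_j$;
\item[(ii)] the coefficient of $z^{d-2}$ vanishes on $V$.
\end{itemize}
Then there exist $\epsilon>0$ and a proper Zariski closed subset $Z\subset V$ such that $a_1,\dots,a_r$ are independent for $f_t$ whenever $t\in V(\Qbar)\setminus Z$ satisfies
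\begin{equation}
\label{small}
\hhat_t(c_1)+\cdots+\hhat_t(c_m)\le\epsilon\,(1+h(t)).
\end{equation}
In particular, this holds whenever $t\in V(\Qbar)\setminus Z$ and all the $c_i$ are preperiodic for $f_t$.
\end{thm}

Hypothesis (i) holds for any totally real starting points, provided some $c_i$ is nonzero. Nothing is assumed about the behavior of $V$ at infinity or about its reduction. The case $r=1$ follows from \cite{JX}, which we use; the new content is the case $r\ge2$. For the family \eqref{GHT family} we obtain the following.

\begin{cor}
\label{main corollary}
Let $c_1,\dots,c_m,a_1,\dots,a_r\in\Qbar$ be distinct, and let $B\subset\Qbar$ be finite. If $d=m+1$, assume {\rm(i)}. Then the following holds for all algebraic parameters of the family \eqref{GHT family} outside a hypersurface. If each $c_i$ is preperiodic or is mapped into $B$ by a positive iterate, then $a_1,\dots,a_r$ are independent.
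\end{cor}

The parameters at which $c_1,\dots,c_m$ are preperiodic are Zariski dense in $V$ (see Lemma~\ref{test sequence}), so these statements are not vacuous. The exceptional parameters can be infinite in number. For example, take the family $z^4+t_1z+t_2$ with $(c_1,c_2)=(1,-1)$ and $(a_1,a_2)=(2,-2)$. On the line $t_1=0$ the orbits of $a_1$ and $a_2$ collide, and both $c_i$ are preperiodic at infinitely many points of this line.

Our method also applies to critical points. Let $\cP_d^{\rm cm}$ be the finite cover of $\cP_d$ on which the critical points are labelled.

\begin{thm}
\label{critical result}
Let $V\subset\cP_d^{\rm cm}$ be an irreducible subvariety of dimension $m\ge1$ defined over $\Qbar$. Let $c_1,\dots,c_m,a,b$ be critical points which are independent on $V$, and let $\delta>0$. Then there exist $\epsilon>0$ and a proper Zariski closed subset $Z\subset V$ such that $a$ and $b$ are independent for $f_t$ whenever $t\in V(\Qbar)\setminus Z$ satisfies \eqref{small} and
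\begin{equation}
\label{threshold}
\hhat_t(a)+\hhat_t(b)\ge\log d+\delta.
\end{equation}
Condition \eqref{threshold} can be omitted if, at some smooth point of $V(\C)$, the $c_i$ fall transversally onto repelling cycles and $a$ escapes to infinity.
\end{thm}

We do not answer Question~\ref{ZP question} in full. Our argument needs $m$ points of small height, so it says nothing about two collisions on a curve. We expect hypotheses (i), (ii) and \eqref{threshold} to be unnecessary; the next section explains where they enter.

The paper is arranged as follows. Section~\ref{sec:method} outlines the proof and states Theorem~\ref{support theorem}, a result on nonarchimedean bifurcation measures which is its main local ingredient. Section~\ref{sec:notation} fixes notation and states the results we quote. In Section~\ref{sec:prerepelling} we study parameters at which the $c_i$ fall onto repelling cycles. Theorem~\ref{support theorem} is proved in Section~\ref{sec:support}, and the three results above in Section~\ref{sec:proof}.

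\section{The method of proof}
\label{sec:method}

Suppose that, along a Zariski dense sequence of parameters, the $c_i$ have small height and two further points $a$ and $b$ collide. As in \cite{GHT}, the first step is equidistribution. At each place $v$, the Galois orbits of the parameters converge to the bifurcation measure $\mu_v$ of $c_1,\dots,c_m$. There is now no second measure to compare with $\mu_v$, so we look instead for an open set which meets the support of $\mu_v$ and in which collisions are too rare.

Where $a$ and $b$ escape, a collision forces the ratio $F$ of their B\"ottcher coordinates to be a root of unity. This observation is used in \cite{DGKNTY, Schmidt}. In the limit, $F$ maps a piece of the support of $\mu_v$ into the unit circle if $v$ is archimedean, and to the Gauss point of the Berkovich line if it is not. Two problems remain.

The first is to show that $a$ escapes somewhere on the support of some $\mu_v$. By \cite{JX} the height of $a$ does not tend to $0$. This height could, however, come from larger and larger primes, or from conjugates near the boundary of $V$, and equidistribution sees neither. We detect such contributions with a second sequence of parameters, at which the $c_i$ fall transversally onto a cycle of period at most $2$. Heights have the same limits along both sequences. Moreover, a parameter of the second sequence lies in the support of $\mu_v$ at \emph{every} place where its cycle is repelling.

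The second problem is to show that $F$ cannot behave as described. At an archimedean place, the similarity between parameter space and phase space reduces this to the case of Julia sets contained in a line, which (i) and (ii) dispose of. At a nonarchimedean place we use the following result, whose notation is set up in Section~\ref{sec:notation}.

\begin{thm}
\label{support theorem}
Let $v$ be nonarchimedean, let $U$ be an open subset of the Berkovich parameter space $S_v$, and let $u$ be a rational function on $S$ which is regular on $U$. Suppose that $U$ contains a point of the support of $\mu_v$ at which $f$ does not have potential good reduction. Then $U$ contains a point of the support of $\mu_v$ which $u$ does not map to the Gauss point.
\end{thm}

There is no restriction on the residue characteristic. When it divides $d$, a polynomial with bad reduction may have no repelling classical cycle, and similarity is then unavailable. In that case we place the $m$ marked orbits at $m$ prescribed distances from an invariant disc. These distances are incompatible with the algebraic relation which links any $m+1$ functions on the parameter space.

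At points of good reduction, $F$ is residually constant when the starting points are constant, and this finishes the proof of Theorem~\ref{main result}. A critical point can escape under a polynomial with good reduction, but only at places dividing $d$. These places account for the term $\log d$ in \eqref{threshold}.

\section{Notation}
\label{sec:notation}

\subsection{Dependent points}

A polynomial of degree $d\ge2$ is \emph{exceptional} if it is conjugate to $z^d$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial. Only finitely many members of $\cP_d$ are exceptional. We use the following form of the classification of Medvedev and Scanlon \cite{MS}; see also \cite{GN}.

\begin{prop}
\label{MS prop}
Let $f$ be a non-exceptional polynomial over an algebraically closed field of characteristic $0$. Points $x_1,\dots,x_n$ are dependent for $f$ if and only if one of them is preperiodic, or
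\[
f^k(x_j)=Q(f^k(x_i))
\]
for some $i\ne j$, some $k\ge0$, and some nonconstant polynomial $Q$ commuting with an iterate of $f$.
\end{prop}

\subsection{The parameter space}
\label{setup}

From now on $V$ and its marked points are as in Theorem~\ref{main result} (the \emph{constant case}) or Theorem~\ref{critical result} (the \emph{critical case}). Choose a number field $K$ and a smooth, geometrically irreducible affine variety $S$ over $K$, with an \'etale map to $V$. We arrange that the coefficients of $f$ and the marked points lie in $K[S]$, and that the following hold.
\begin{itemize}
\item[(S1)] All roots $p$ of $f^2(z)-z$ lie in $K[S]$. We put $\lambda_p:=(f^2)'(p)$.
\item[(S2)] If $\lambda_p$ is not identically zero, then for some $\ell$ the polynomial $f^\ell(z)-p$ has three roots in $K[S]$ whose values are distinct at each point of $S$ and whose multiplicities are constant on $S$.
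\end{itemize}
Condition (S2) can be met because a periodic point with nonzero multiplier has an infinite backward orbit. Fix a closed embedding of $S$ in an affine space, and let $\|t\|_v$ be the maximum norm.

\subsection{Escape rates and heights}

For a place $v$ of $K$, let $S_v$ be the analytification of $S$ over $\C_v$, in the sense of Berkovich if $v$ is nonarchimedean. The escape rate
\[
G_v(t,z):=\lim_{n\to\infty}d^{-n}\log^+|f_t^n(z)|_v
\]
is continuous and satisfies $G_v(t,f_t(z))=d\,G_v(t,z)$. We have
\begin{equation}
\label{escape estimate}
\bigl|G_v(t,z)-\log^+|z|_v\bigr|\le C\log^+\|t\|_v+C_v,
\end{equation}
where $C_v=0$ for almost all $v$. For $x\in K[S]$ we put $g_{x,v}(t):=G_v(t,x(t))$.

Let $O(t)$ be the Galois orbit of $t\in S(\Qbar)$ over $K$, and let $N_v:=[K_v:\Q_v]/[K:\Q]$. For a collection $\psi=(\psi_v)$ of nonnegative functions on the spaces $S_v$, write
\[
\avg{\psi}(t):=\sum_v\frac{N_v}{|O(t)|}\sum_{s\in O(t)}\psi_v(s).
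\]
Thus $\hhat_t(x)=\avg{g_x}(t)$.

\subsection{Bifurcation measures}

On an open subset of an analytic space, we call a function \emph{psh} if it is a locally uniform limit of smooth plurisubharmonic functions. We call it \emph{harmonic} if it is locally a real linear combination of functions $\log|\beta|$, with $\beta$ an analytic unit. On an $m$-dimensional space, psh functions $w_1,\dots,w_m$ define a positive measure $dd^cw_1\wedge\cdots\wedge dd^cw_m$. This is due to Bedford and Taylor for archimedean $v$, and to Chambert-Loir and Ducros \cite[\S5.6]{CLD} for nonarchimedean $v$. The construction is local and multilinear, is unchanged by adding harmonic functions, and is continuous under locally uniform convergence.

The function $G_v$ is psh, since it is the locally uniform limit of
\begin{equation}
\label{smooth approximation}
d^{-n}\chi(\log|f_t^n(z)|_v),
\end{equation}
where $\chi$ is smooth and convex, constant near $-\infty$, and equal to the identity near $+\infty$. Each approximant is pulled back from a line, so any product containing $dd^cg_{x,v}$ twice is zero. We let $\mu_v$ be the measure
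\[
dd^cg_{c_1,v}\wedge\cdots\wedge dd^cg_{c_m,v},
\]
normalized as in the next subsection, and we write $\Sigma_v$ for its support. At an archimedean place, $\mu_v$ gives no mass to proper analytic subsets of connected open sets.

\begin{thm}[Ji--Xie]
\label{JX theorem}
\begin{itemize}
\item[(a)] The measure $\mu_v$ is nonzero for archimedean $v$.
\item[(b)] Let $a$ be one of the marked points other than the $c_i$. For some $\eta>0$, the parameters $t\in S(\Qbar)$ with $\hhat_t(a)+\sum_i\hhat_t(c_i)<\eta$ are not Zariski dense.
\end{itemize}
\end{thm}

Part (a) is a case of \cite[Theorem~1.3]{JX}. Indeed, the family is non-exceptional, its image in the moduli space has dimension $m$, and the $c_i$ are independent. Part (b) is a case of \cite[Theorem~1.4]{JX}, because the graph of $(c_1,\dots,c_m,a)$ has dimension $m$ and lies in no proper preperiodic subvariety of $S\times(\bP^1)^{m+1}$.

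\subsection{Small sequences}

A sequence in $S(\Qbar)$ is \emph{generic} if each proper Zariski closed subset contains only finitely many of its terms. We call a sequence $(t_n)$ \emph{small} if it is generic and $\sum_i\hhat_{t_n}(c_i)\to0$.

By Yuan and Zhang \cite[\S6.1]{YZ}, the function $\sum_i\hhat_t(c_i)$ is the height $h_{\Lbar}$ of a nef adelic line bundle $\Lbar$ on $S$, whose curvature at $v$ is $dd^c\sum_ig_{c_i,v}$. Its geometric degree $L^m$ is positive, by Theorem~\ref{JX theorem}(a) and \cite[Lemma~5.4.4]{YZ}. We normalize $\mu_v$ to be $c_1(\Lbar)_v^m/L^m$. The equidistribution theorem \cite[Theorem~5.4.3]{YZ} states that, for each small sequence $(t_n)$ and each place $v$, the uniform probability measures on $O(t_n)$ converge weakly to $\mu_v$. Hence an open set which meets $\Sigma_v$ also meets $O(t_n)$ for all large $n$. Moreover, if a small sequence exists, then every $g_{c_i,v}$ vanishes on $\Sigma_v$.

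The next lemma is a known consequence of the variational method (compare \cite{CLT, BS}); we include the short proof.

\begin{lemma}
\label{height limit}
Let $\varphi:S\to\bP^N$ be a morphism. There are constants $k$ and $\gamma$ such that $h\circ\varphi\le k\,h_{\Lbar}+\gamma$ on a dense Zariski open subset of $S$. Along a small sequence, $h(\varphi(t_n))$ converges, and the limit does not depend on the sequence.
\end{lemma}

\begin{proof}
Let $\Abar$ be the nef adelic line bundle with height $h\circ\varphi$, and let $A$ be its geometric part. Let $\Nbar$ be a bundle coming from $K$ with constant height $1$. Put $\gamma_0:=(\Lbar^m\cdot\Abar)/L^m$, where arithmetic intersection numbers are divided by $[K:\Q]$, and let $\gamma>\gamma_0$. By the arithmetic Siu inequality \cite[Theorem~5.2.2]{YZ}, the volume of $k\Lbar+\gamma\Nbar-\Abar$ is at least
\[
(k\Lbar+\gamma\Nbar)^{m+1}-(m+1)(k\Lbar+\gamma\Nbar)^m\cdot\Abar
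\ge(m+1)(\gamma-\gamma_0)L^mk^m-O(k^{m-1}).
\]
For large $k$ this is positive, so a multiple of the bundle has a nonzero effective section. Away from its divisor we have $h\circ\varphi\le kh_{\Lbar}+\gamma$. In particular $\limsup h(\varphi(t_n))\le\gamma_0$.

Conversely, the fundamental inequality \cite[Theorem~5.3.3]{YZ}, applied to $k\Lbar+\Abar$, gives
\[
\liminf h(\varphi(t_n))\ge\frac{(k\Lbar+\Abar)^{m+1}}{(m+1)(kL+A)^m}\ge\frac{k^m\,\Lbar^m\cdot\Abar}{(kL+A)^m}.
\]
The right side tends to $\gamma_0$ as $k\to\infty$.
\end{proof}

Thus $\avg{\log^+\|\cdot\|}(t_n)$ is bounded along a small sequence. By \eqref{escape estimate}, so is $\hhat_{t_n}(x)$ for each $x\in K[S]$. It also follows that no mass escapes to infinity in $S_v$, so equidistribution holds for all bounded continuous test functions.

\subsection{B\"ottcher coordinates and good reduction}
\label{Bottcher}

There is a unique Laurent series $\phi_t(z)=z+O(1)$ at infinity with $\phi_t\circ f_t=\phi_t^d$. Let $t$ range over a relatively compact subset of $S_v$. Then there is $R>1$ such that $f_t$ preserves the region $|z|>R$, and on this region $\phi_t$ is analytic in $(t,z)$, is injective in $z$, and satisfies
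\begin{equation}
\label{Bottcher estimate}
|\phi_t(z)/z-1|\le 1/2.
\end{equation}
We may also assume that all points of this region escape, and that its image contains $|w|>2R$. This holds at every place; see \cite[Chapter~2]{FG} and \cite[Theorem~6.5]{DGKNTY}.

A polynomial $Q$ of degree $\rho\ge1$ commutes with $f_t^s$ if and only if
\begin{equation}
\label{commuting}
\phi_t\circ Q=\omega\,\phi_t^{\rho}\quad\text{for some $\omega$ with }\omega^{d^s-1}=1.
\end{equation}
Indeed, a Laurent series with a pole at infinity which commutes with $w^{d^s}$ is a monomial.

Now let $v$ be nonarchimedean, let $p\in K[S]$ be a fixed point of $f$, and write
\begin{equation}
\label{expansion}
f(p+z)=p+\alpha_1z+\cdots+\alpha_dz^d,\qquad \alpha_d=1.
\end{equation}
The polynomial $f$ has potential good reduction at $\xi\in S_v$ exactly when $|\alpha_j(\xi)|\le1$ for all $j$. In that case $G_v(\xi,z)=\log^+|z-p|$, and all multipliers have absolute value at most $1$.

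\section{Prerepelling parameters}
\label{sec:prerepelling}

Let $v$ be any place. We say that $t_0\in S(\C_v)$ is \emph{prerepelling} if there are local coordinates $y_1,\dots,y_m$ centered at $t_0$ such that, near $t_0$,
\[
f^{n_i}(c_i)-p_i=y_i^{e_i}\cdot(\text{unit})\qquad(1\le i\le m).
\]
Here $n_i\ge0$ and $e_i\ge1$ are integers, and $p_i$ is an analytic germ of a periodic point which is repelling at $t_0$. If all $e_i=1$, the $c_i$ are said to fall \emph{transversally} onto repelling cycles. For archimedean $v$, such parameters are dense in $\Sigma_v$. This was proved by Dujardin \cite{Dujardin} for critical points and by Gauthier \cite[\S2]{Gauthier} for arbitrary marked points.

The following rescaling goes back to Tan Lei \cite{Tan} and to Buff and Epstein \cite{BE}. We need it at all places.

\begin{lemma}
\label{similarity}
A prerepelling parameter $t_0$ lies in $\Sigma_v$. Furthermore, there are numbers $\lambda_i$ with $|\lambda_i|>1$, integers $n_{i,k}$, and nonconstant entire functions $\Psi_i$ such that, in the coordinates $y_i=\lambda_i^{-k}u_i$,
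\[
f^{n_{i,k}}(c_i)\longrightarrow\Psi_i(u_i)
\]
locally uniformly as $k\to\infty$. If $v$ is archimedean and $J$ is the Julia set of $f_{t_0}$, then each point of $\prod_i\Psi_i^{-1}(J)$ is a limit of points of $\Sigma_v$ written in these coordinates.
\end{lemma}

\begin{proof}
Let $q$ be a common period of the $p_i$, and let $\lambda_i(t)$ be the multiplier of $f_t^q$ at $p_i(t)$. Let $\psi_{i,t}$ be the entire function with $\psi_{i,t}(0)=p_i(t)$, $\psi_{i,t}'(0)=1$ and $f_t^q(\psi_{i,t}(w))=\psi_{i,t}(\lambda_i(t)w)$. It depends analytically on $t$. Near $t_0$ we have $f^{n_i}(c_i)=\psi_{i,t}(\beta_i(t)y_i^{e_i})$ for a unit $\beta_i$.

Put $\lambda_i:=\lambda_i(t_0)$ and $n_{i,k}:=n_i+qe_ik$. For bounded $u$, the parameter $t$ tends to $t_0$ exponentially fast, so $(\lambda_i(t)/\lambda_i)^k\to1$. Therefore
\[
f^{n_{i,k}}(c_i)=\psi_{i,t}\bigl(\beta_i(t)\lambda_i(t)^{e_ik}y_i^{e_i}\bigr)\longrightarrow\psi_{i,t_0}\bigl(\beta_i(t_0)u_i^{e_i}\bigr)=:\Psi_i(u_i).
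\]
It follows that $d^{n_{i,k}}g_{c_i,v}\to G_v(t_0,\Psi_i(u_i))$ locally uniformly. So positive multiples of $\mu_v$, written in the coordinates $u$, converge to
\[
\nu:=\bigwedge_idd^cG_v(t_0,\Psi_i(u_i)).
\]

If $v$ is archimedean, $\nu$ is a product measure with support $\prod_i\Psi_i^{-1}(J)$. If $v$ is nonarchimedean, choose an annulus $r'<|u_i|<r$ on which every $\Psi_i$ is large and has no zero. On it the $i$-th potential equals $M_i\log|u_i|$ plus a constant, with $M_i\ge1$. By Stokes' formula, the polydisc of radius $r$ has mass $\prod_iM_i>0$. In both cases $\nu\ne0$. Since bounded sets in the coordinates $u$ shrink to $t_0$, we get $t_0\in\Sigma_v$.
\end{proof}

\begin{lemma}
\label{test sequence}
Let $p$ be a root of $f^2(z)-z$ with $\lambda_p$ not identically zero. There is a generic sequence $(s_n)$ of parameters at which all the $c_i$ are preperiodic, with the following property: for every place $v$, every $s\in O(s_n)$ with $|\lambda_p(s)|_v>1$ lies in $\Sigma_v$.
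\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of nondegenerate solutions of all the systems
\[
f^{n_i}(c_i)=q_i\qquad(1\le i\le m),
\]
where $n_i\ge0$ and each $q_i$ is one of the three roots in (S2). This is a Galois stable subset of $S(\Qbar)$. At a point $s\in\mathcal T$ the functions $y_i=f^{n_i}(c_i)-q_i$ are local coordinates, and by (S2) we have $f^{n_i+\ell}(c_i)-p=y_i^{e_i}\cdot(\text{unit})$. So $s$ is prerepelling at each place where $|\lambda_p(s)|_v>1$. By Lemma~\ref{similarity}, it remains to show that $\mathcal T$ is Zariski dense.

Let $t_0$ be a prerepelling parameter at an archimedean place. By Nevanlinna's theorem, a nonconstant entire function has at most two values without a simple preimage. Hence we can choose the $q_i$ so that the system $\Psi_i(u_i)=q_i(t_0)$ has a nondegenerate solution. For large $k$, the system $f^{n_{i,k}}(c_i)=q_i$ then has a nondegenerate solution, and these solutions tend to $t_0$. Thus the closure of $\mathcal T$ contains $\Sigma_v$, which is Zariski dense.
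\end{proof}

The next result is the archimedean counterpart of Theorem~\ref{support theorem}.

\begin{prop}
\label{archimedean prop}
Let $v$ be archimedean. Let $F$ be a nonconstant holomorphic function on a connected open set $U\subset S_v$, with $|F|=1$ on $\Sigma_v\cap U$. Then for each prerepelling $t_0\in U$, the Julia set $J$ of $f_{t_0}$ lies in a line or a circle.
\end{prop}

\begin{proof}
Use the notation of Lemma~\ref{similarity}, and expand $H:=\log(F/F(t_0))=\sum_{\nu\ne0}H_\nu y^\nu$. Let $\theta$ be the largest of the numbers $\prod_i|\lambda_i|^{-\nu_i}$ with $H_\nu\ne0$. Along a subsequence, $\theta^{-k}H(\lambda_1^{-k}u_1,\dots,\lambda_m^{-k}u_m)$ converges locally uniformly to a nonconstant polynomial $H_0$. Since $\operatorname{Re}H$ vanishes on $\Sigma_v$ near $t_0$, the nonzero real polynomial $\operatorname{Re}H_0$ vanishes on $\prod_i\Psi_i^{-1}(J)$.

Consequently some $\Psi_i^{-1}(J)$ lies in a real algebraic curve. This set is uncountable, so it contains a smooth point of the curve at which $\Psi_i'\ne0$. Thus a nonempty relatively open subset of $J$ lies in a smooth curve. By a theorem of Eremenko and van Strien \cite{EvS}, this forces all of $J$ to lie in a line or a circle.
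\end{proof}

We now deal with the first problem described in Section~\ref{sec:method}.

\begin{prop}
\label{height prop}
Let $a$ be one of the marked points. Suppose that, at every place $v$, the function $g_{a,v}$ vanishes at all points of $\Sigma_v$ where some $|\lambda_p|_v$ exceeds $1$. Then every small sequence $(t_n)$ satisfies
\[
\limsup_{n\to\infty}\hhat_{t_n}(a)\le\sum_vN_v\int g_{a,v}\,d\mu_v.
\]
\end{prop}

\begin{proof}
Huguin \cite{Huguin} proved that the multipliers of the cycles of periods $1$ and $2$ define a finite morphism on the moduli space of polynomials of degree $d$. Hence the coefficients of $f$ are integral over the $K$-algebra generated by the $\lambda_p$. So is $a$, which is constant or critical. Therefore there are a positive integer $M$ and constants $\kappa_v\ge0$, almost all zero, such that
\[
g_{a,v}\le M\max_p\log^+|\lambda_p|_v+\kappa_v.
\]
With $\psi_{p,v}:=\min\{g_{a,v},M\log^+|\lambda_p|_v\}$, this gives
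\begin{equation}
\label{splitting}
g_{a,v}\le\sum_p\psi_{p,v}+\min\{g_{a,v},\kappa_v\}.
\end{equation}
The last term is bounded and continuous, and it is zero for almost all $v$. By equidistribution, its contribution to $\hhat_{t_n}(a)$ has limit at most $\sum_vN_v\int g_{a,v}\,d\mu_v$. So it suffices to prove that $\avg{\psi_p}(t_n)\to0$ for each $p$. We may assume that $\lambda_p$ is not identically zero.

Let $(s_n)$ be the small sequence given by Lemma~\ref{test sequence}. Our hypothesis implies that $\avg{\psi_p}(s_n)=0$ for all $n$. Fix $k$, and put $x:=f^k(a)$ and $y:=\lambda_p^{Md^k}$. We have
\[
\min\{\log^+|x|,\log^+|y|\}=\log^+|x|+\log^+|y|-\log\max\{1,|x|,|y|\}.
\]
By \eqref{escape estimate}, along both $(s_n)$ and $(t_n)$ we get
\[
\avg{\psi_p}=d^{-k}\bigl(h(x)+h(y)-h([1:x:y])\bigr)+O(d^{-k}),
\]
with an implied constant independent of $n$ and $k$. By Lemma~\ref{height limit}, the expression in parentheses has the same limit along the two sequences. Hence $\limsup\avg{\psi_p}(t_n)=O(d^{-k})$, and we let $k\to\infty$.
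\end{proof}

\section{Proof of the support theorem}
\label{sec:support}

In this section we prove Theorem~\ref{support theorem}, and we drop $v$ from the notation. The function $u$ maps $\xi$ to the Gauss point when $|u-\beta|(\xi)=\max\{1,|\beta|\}$ for all $\beta\in\C_v$. Equivalently, $|P(u)|(\xi)$ equals the Gauss norm $\|P\|$ for every polynomial $P$ over $\C_v$. Suppose, for a contradiction, that this holds at each point of $\Sigma\cap U$. In particular, $\Sigma\cap U$ contains no point of $S(\C_v)$.

Choose a fixed point $p\in K[S]$ and use the expansion \eqref{expansion}. If the open set $U\cap\{|\alpha_1|>1\}$ met $\Sigma$, it would contain a conjugate of some parameter $s_n$ from Lemma~\ref{test sequence}, by equidistribution. That conjugate would be a point of $S(\C_v)$ in $\Sigma\cap U$. Therefore
\begin{equation}
\label{not repelling}
|\alpha_1|\le1\quad\text{on }\Sigma\cap U.
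\end{equation}
Translating $z$ and the marked points by $p$, we assume for the rest of the section that $f(z)=\sum_{j\ge1}\alpha_jz^j$. This does not change $\mu$.

Define
\[
r(t):=\min_{2\le j\le d}|\alpha_j(t)|^{-1/(j-1)},
\]
and let $e(t)$ be the largest index at which the minimum is attained. For $t\in\Sigma\cap U$, the disc $|z|\le r(t)$ is mapped onto itself with degree $e(t)$. Choose $\xi\in\Sigma\cap U$ for which $e:=e(\xi)$ is least. The hypothesis of bad reduction and \eqref{not repelling} give $2\le e<d$. The function $e(t)$ is upper semicontinuous, so after shrinking $U$ around $\xi$ we have
\begin{equation}
\label{constant degree}
e(t)=e\quad\text{for all }t\in\Sigma\cap U.
\end{equation}

Next we choose some radii, working at $\xi$. Let $r_0:=\min_{j>e}|\alpha_e/\alpha_j|^{1/(j-e)}$. Then $r(\xi)<r_0<\infty$, the term $\alpha_ez^e$ strictly dominates $f_\xi$ for $r(\xi)<|z|<r_0$, and $f_\xi$ has a root of absolute value $r_0$. Define $r_1\in(r(\xi),r_0)$ by $|\alpha_e|r_1^e=r_0$. That root has a preimage of absolute value $r_1$. As $f(0)=0$, every $f_\xi^N$ with $N\ge2$ has a root of absolute value $r_1$.

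Fix $R>1$ such that $|f_t(z)|=|z|^d$ for $|z|>R$ and $t$ near $\xi$. Fix $s_0\in(r(\xi),r_1)$, and take $N\ge2$ so large that the supremum of $|f_\xi^N|$ on $|z|\le s_0$ exceeds $R$. Choose radii
\[
s_0<s<r_1<s'<s''<r_0
\]
such that $f_\xi^N$ has no root of absolute value $s$ or $s'$. After shrinking $U$ again, the following hold for all $t\in U$.
\begin{itemize}
\item[(a)] On a fixed annulus around $|z|=s$, a single term $\beta z^{i}$ dominates $f_t^N$. On a fixed annulus around $|z|=s'$, a single term $\beta'z^{i'}$ dominates $f_t^N$. On both annuli $|f_t^N|>R$.
\item[(b)] The term $\alpha_ez^e$ strictly dominates $f_t$ for $s\le|z|\le s''$, and $|\alpha_e|s^{e-1}$ is bounded below by a constant greater than $1$.
\item[(c)] The functions $|\alpha_j|$, $\log|\beta|$ and $\log|\beta'|$ are bounded.
\end{itemize}
We have $i'>i$, because of the root of absolute value $r_1$. Define open subsets of $U\times\bA^1$ by
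\[
A_0:=\{s<|z|<s'\},\qquad A_{k+1}:=\{(t,z):|z|<s''\text{ and }(t,f_t(z))\in A_k\}.
\]

The first claim provides potentials for the parts of the equilibrium measure which lie in the $A_k$. It is essential that the bound in it does not depend on $k$.

\begin{claim}
\label{potentials}
There are psh functions $w_k$ on $U\times\bA^1$ and numbers $\gamma_k>0$ such that:
\begin{itemize}
\item[(1)] $w_k$ is harmonic near each point outside $A_k$;
\item[(2)] $w_k-\gamma_kG$ is harmonic on $A_k$;
\item[(3)] $|w_k-G|$ is bounded by a constant independent of $k$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim~\ref{potentials}.]
Put
\[
w_0:=\frac{1}{i'-i}\cdot
\begin{cases}
\log|\beta/\beta'| & \text{if }|z|\le s,\\
d^NG-\log|\beta'z^{i}| & \text{if }s\le|z|\le s',\\
(i'-i)\log|z| & \text{if }|z|\ge s'.
\end{cases}
\]
By (a), the function $d^NG$ equals $\log|\beta z^i|$ near $|z|=s$ and $\log|\beta'z^{i'}|$ near $|z|=s'$. So adjacent formulas agree on open annuli, and (1) and (2) hold for $k=0$. Now define inductively
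\[
w_{k+1}(t,z):=
\begin{cases}
\frac1e\bigl(w_k(t,f_t(z))-\log|\alpha_e|\bigr) & \text{if }|z|<s'',\\
\log|z| & \text{if }|z|>s'.
\end{cases}
\]
On the overlap, (b) gives $|f_t(z)|=|\alpha_e||z|^e>s'$, so the two formulas agree. Properties (1) and (2) pass from $k$ to $k+1$, with $\gamma_{k+1}=d\gamma_k/e$.

The functions $w_0-G$ and $w_1-w_0$ are bounded, and
\[
\sup|w_{k+2}-w_{k+1}|\le\frac1e\sup|w_{k+1}-w_k|.
\]
Since $e\ge2$, this proves (3).

Finally, replace $G$ in these formulas by the approximants \eqref{smooth approximation}, with $n\ge N$ and with $\chi$ equal to the identity on $[\log R,\infty)$. These agree with $G$ on the two annuli in (a). We obtain smooth plurisubharmonic functions converging uniformly to $w_k$, so $w_k$ is psh.
\end{proof}

\begin{claim}
\label{realization}
There is an integer $n$ with the following property. For every $\bfk=(k_1,\dots,k_m)\in\mathbb{Z}_{\ge0}^m$ there is a point $\xi_\bfk\in\Sigma\cap U$ at which $f^n(c_j)$ lies in $A_{k_j}$ for all $j$.
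\end{claim}

\begin{proof}[Proof of Claim~\ref{realization}.]
On $U$, consider the measures
\[
\sigma_{n,\bfk}:=\bigwedge_{j=1}^m dd^c\Bigl(d^{-n}w_{k_j}\bigl(t,f_t^n(c_j)\bigr)\Bigr).
\]
By (3), the $j$-th potential tends to $g_{c_j}$ as $n\to\infty$, uniformly in $t$ and in $\bfk$. If for each $n$ there were some $\bfk$ with $\sigma_{n,\bfk}=0$, then continuity would give $\mu(U)=0$, which is false. So for some $n$, all the $\sigma_{n,\bfk}$ are nonzero.

By (1), the measure $\sigma_{n,\bfk}$ is supported in the open set where $f^n(c_j)$ lies in $A_{k_j}$ for all $j$. By (2), it is a positive multiple of $\mu$ on this set. Hence the set meets $\Sigma$.
\end{proof}

Fix this $n$ and put $y_j:=\alpha_e\cdot f^n(c_j)^{e-1}\in K[S]$. For $t\in\Sigma\cap U$, let $D(z):=\log|\alpha_ez^{e-1}|$. By \eqref{constant degree}, this equals $(e-1)\log(|z|/r(t))$. If $D(z)\le0$, then $D(f_t(z))\le0$. If $D(z)>0$ and $|z|<s''$, then $\alpha_ez^e$ dominates $f_t$, by \eqref{not repelling}, \eqref{constant degree} and (b), so $D(f_t(z))=eD(z)$. On $A_0$, the function $D$ lies between two positive constants. We conclude that, for a constant $C>1$ independent of $\bfk$,
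\begin{equation}
\label{distances}
C^{-1}e^{-k_j}\le\log|y_j(\xi_\bfk)|\le Ce^{-k_j}\qquad(1\le j\le m).
\end{equation}

Since $\dim S=m$, there is a nontrivial relation
\[
\sum_\nu P_\nu(u)\,y_1^{\nu_1}\cdots y_m^{\nu_m}=0,
\]
where the sum is finite and the $P_\nu\in K[T]$ are nonzero. At $\xi_\bfk$ we have $|P_\nu(u)|=\|P_\nu\|$. No term vanishes there, so two terms have the same absolute value. Thus for some $\nu\ne\nu'$,
\begin{equation}
\label{tropical}
\sum_{j=1}^m(\nu_j-\nu'_j)\log|y_j(\xi_\bfk)|=\log\|P_{\nu'}\|-\log\|P_\nu\|.
\end{equation}
Take $\bfk=(k,2k,\dots,mk)$ and let $k\to\infty$. By \eqref{distances}, the first nonzero term on the left of \eqref{tropical} dominates the others. So the left side is nonzero for large $k$, and it tends to $0$. The right side takes only finitely many values. This contradiction proves Theorem~\ref{support theorem}. \qed

\section{Proof of Theorems~\ref{main result} and~\ref{critical result}}
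\label{sec:proof}

Suppose that one of the two theorems fails. There are only countably many proper closed subsets of $V$ defined over $\Qbar$. So there is a generic sequence $(t_n)$ in $S(\Qbar)$ such that $t_n$ satisfies \eqref{small} with $\epsilon=1/n$, and the marked points other than the $c_i$ are dependent for $f_{t_n}$. If it is the first assertion of Theorem~\ref{critical result} which fails, each $t_n$ also satisfies \eqref{threshold}. The first part of Lemma~\ref{height limit} shows that $h(t_n)$ is bounded. Hence $(t_n)$ is small.

By Theorem~\ref{JX theorem}(b), the heights of the remaining marked points are bounded away from $0$ for large $n$. By Proposition~\ref{MS prop}, after passing to a subsequence, two of these points, which we label $a$ and $b$, satisfy
\begin{equation}
\label{relation}
f_{t_n}^{k_n}(b)=Q_n\bigl(f_{t_n}^{k_n}(a)\bigr),
\end{equation}
where $Q_n$ is nonconstant and commutes with an iterate of $f_{t_n}$. This gives $g_{b,v}=(\deg Q_n)\,g_{a,v}$ on $O(t_n)$ for every $v$, and hence $\hhat_{t_n}(b)=(\deg Q_n)\,\hhat_{t_n}(a)$. So $\deg Q_n$ is bounded, and we may assume that it is a constant $\rho$. By equidistribution,
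\begin{equation}
\label{proportional}
g_{b,v}=\rho\,g_{a,v}\quad\text{on }\Sigma_v,\text{ for every }v.
\end{equation}

\begin{prop}
\label{no escape}
Suppose that $g_{a,v}(\xi)>0$ for some $\xi\in\Sigma_v$. Then we are in the critical case, $v$ is nonarchimedean, and $f$ has potential good reduction at $\xi$.
\end{prop}

\begin{proof}
Let $U$ be a relatively compact, connected open neighborhood of $\xi$, and let $R$ be as in \S\ref{Bottcher}. By \eqref{proportional}, both $a$ and $b$ escape at $\xi$. After shrinking $U$, there is $j$ such that $x:=f^j(a)$ and $y:=f^j(b)$ have absolute value greater than $4R$ on $U$. Put
\[
F(t):=\phi_t(y)/\phi_t(x)^\rho.
\]

\begin{claim}
\label{roots of unity}
The values of $F$ on $O(t_n)\cap U$ are roots of unity, and the least of their orders tends to infinity with $n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{roots of unity}.]
Let $t\in O(t_n)\cap U$. It satisfies a conjugate of \eqref{relation}, with a polynomial $Q$ and an associated root of unity $\omega$ as in \eqref{commuting}. Since $Q$ commutes with an iterate of $f_t$, this relation holds with arbitrarily large exponents in place of $k_n$. Applying $\phi_t$ gives $F(t)^{d^k}=\omega$ for some $k$, so $F(t)$ is a root of unity.

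Suppose that its order is at most $N$. Then $F(t)^{d^i}=\omega$ for some $0\le i<N$, and $\omega^{d^s}=\omega$ for some $1\le s\le N$. By \eqref{commuting}, $Q$ commutes with $f_t^s$. The identity $Q(\phi_t^{-1}(w))=\phi_t^{-1}(\omega w^\rho)$ holds on all of $|w|>2R$, by analytic continuation. Taking $w=\phi_t(x)^{d^i}$ gives $Q(f_t^i(x))=f_t^i(y)$.

Consider the parameters for which there exist such $i$, $s$ and such a polynomial $Q$ of degree $\rho$. They form a constructible subset of $S$ defined over $K$. It does not contain the generic point, because $a$ and $b$ are independent on $V$. So it is disjoint from $O(t_n)$ for large $n$.
\end{proof}

The argument now splits according to the type of the place.

\medskip
\noindent{\bf Case 1.} The place $v$ is archimedean.

By Claim~\ref{roots of unity} and equidistribution, $F$ is nonconstant and $|F|=1$ on $\Sigma_v\cap U$. The prerepelling parameters are dense in $\Sigma_v\cap U$, so they do not all lie in a proper analytic subset of $U$. We obtain a contradiction by exhibiting such a subset.

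Let $t_0\in U$ be prerepelling, and write $f=f_{t_0}$. Its Julia set $J$ contains all the $c_i$, and by Proposition~\ref{archimedean prop} it lies in a circle or a line. If $J$ lies in a circle, then $f$ commutes with the reflection in this circle. The center is then totally invariant, and since $f$ is in normal form, $f(z)=z^d$. This is a proper algebraic condition on $t_0$.

Suppose that $J$ lies in a line $\ell$. Then $f(\ell)\subset\ell$, as $J$ is infinite. For $w\in J$, the roots of $f(z)-w$ lie on $\ell$ and have sum $0$. So $\ell=\vartheta\R$ with $|\vartheta|=1$, and $\vartheta^{d-1}=\pm1$ because $f$ is monic.

Under hypothesis (ii) we have $d\ge3$, and the squares of these roots also have sum $0$. All the roots are then $0$, for every $w\in J$, which is absurd.

Under hypothesis (i), the points $a$ and $b$ lie on $\ell$, and hence so do $x$ and $y$. By uniqueness of the B\"ottcher coordinate, $\vartheta^{-1}\phi_{t_0}(\vartheta z)$ has real coefficients. Thus $F(t_0)\in\vartheta^{1-\rho}\R$, and $F(t_0)^{2(d-1)}=1$. This is a proper analytic condition on $t_0$.

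In the critical case, use the coordinate $z/\vartheta$, in which $f$ is real, and let $[\alpha,\beta]$ be the convex hull of $J$. All roots of $f-\alpha$ and $f-\beta$ lie in $[\alpha,\beta]$. A real polynomial $P$ with only real roots satisfies $(P'/P)'<0$ away from its roots, so $PP''<0$ at each critical point which is not a root. Applying this to $f-\alpha$ and $f-\beta$ shows that $f(c_1)\notin(\alpha,\beta)$. Hence $f(c_1)\in\{\alpha,\beta\}$. Moreover, $f$ maps $\{\alpha,\beta\}$ into itself. Otherwise, by the intermediate value theorem, $f$ would take the value $\alpha$ or $\beta$ outside $[\alpha,\beta]$. It follows that $f^4(c_1)=f^2(c_1)$, which is a proper algebraic condition on $t_0$.

So Case~1 does not occur.

\medskip
\noindent{\bf Case 2.} The place $v$ is nonarchimedean.

Let $u:=y/x^\rho$. By \eqref{Bottcher estimate} and Claim~\ref{roots of unity}, on $O(t_n)\cap U$ we have $|u|=1$ and $|u-F|\le1/2$. A disc of radius less than $1$ in $\C_v$ contains only finitely many roots of unity. So for $\beta\in\C_v$ and $r<1$, the open set $U\cap\{|u-\beta|<r\}$ is disjoint from $O(t_n)$ for large $n$. It is therefore disjoint from $\Sigma_v$, as is $U\cap\{|u|>1\}$. Thus $u$ maps $\Sigma_v\cap U$ to the Gauss point. By Theorem~\ref{support theorem}, $f$ has potential good reduction at $\xi$.

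It remains to exclude the constant case. Let $p$ be a fixed point of $f$. At $\xi$ we have $|c_1-p|\le1$, because $g_{c_1,v}(\xi)=0$. On the other hand, $|a-p|>1$ and $|b-p|>1$. Since $|p|\le R<|x|,|y|$, the expansion \eqref{expansion} gives
\[
\left|\frac{x}{(a-c_1)^{d^j}}-1\right|<1,\qquad\left|\frac{y}{(b-c_1)^{d^j}}-1\right|<1
\]
at $\xi$. Hence $|u-u_0|(\xi)<|u_0|$, where $u_0:=\bigl((b-c_1)/(a-c_1)^\rho\bigr)^{d^j}$. In the constant case $u_0\in K$, so $u$ does not map $\xi$ to the Gauss point. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main result}.]
By Proposition~\ref{no escape}, $g_{a,v}$ vanishes on $\Sigma_v$ for every $v$. Proposition~\ref{height prop} then gives $\hhat_{t_n}(a)\to0$, which contradicts Theorem~\ref{JX theorem}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical result}.]
By Proposition~\ref{no escape} and \eqref{proportional}, the functions $g_{a,v}$ and $g_{b,v}$ vanish on $\Sigma_v$, except possibly at nonarchimedean points of potential good reduction. No cycle is repelling at such a point, so Proposition~\ref{height prop} applies to both $a$ and $b$.

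At such a point, $f'(p+z)=d\prod_c\bigl(z-(c-p)\bigr)$ has Gauss norm at most $1$, where $c$ runs over the critical points. Therefore
\[
g_{a,v}+g_{b,v}=\log^+|a-p|_v+\log^+|b-p|_v\le-\log|d|_v.
\]
Summing over the nonarchimedean places gives $\limsup\bigl(\hhat_{t_n}(a)+\hhat_{t_n}(b)\bigr)\le\log d$. This contradicts \eqref{threshold} and proves the first assertion.

For the second assertion, note that the proof of Lemma~\ref{similarity} is local. It shows that the given smooth point lies in the support of the bifurcation measure of $c_1,\dots,c_m$ on $V(\C)$. This measure does not charge proper subvarieties, and escaping is an open condition. Together with \eqref{proportional}, this shows that $g_{a,v}$ is positive somewhere on $\Sigma_v$ for an archimedean $v$. That contradicts Proposition~\ref{no escape}, whose proof did not use \eqref{threshold}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main corollary}.]
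We first check that distinct constants are independent on the family \eqref{GHT family}. Let $x\ne x'$ be two of them. The family contains the line
\[
z^d+T(z-x)+x-x^d.
\]
On this line $x$ is fixed. For large $T\in\C$, the point $x'$ escapes: its image has size comparable to $|T|$, while the escape radius is $O(|T|^{1/(d-1)})$. So $x'$ is not preperiodic for the generic member. A relation between $x$ and $x'$ as in Proposition~\ref{MS prop} would make their escape rates positive multiples of each other on a dense Zariski open subset of $\C^m$, and hence everywhere. The same line rules this out. So the marked points are independent. Hypothesis (ii) holds if $d\ge m+2$, and thus Theorem~\ref{main result} applies in all cases.

If $f_t^n(c_i)\in B$, then $\hhat_t(c_i)\le Cd^{-n}(1+h(t))$, with $C$ independent of $t$ and $n$. For $n$ beyond a fixed bound, this is at most $\epsilon(1+h(t))/m$. Each of the finitely many remaining conditions $f_t^n(c_i)\in B$ with $n\ge1$ defines a hypersurface, because $f_t^n(c_i)$ has degree $d^{n-1}$ in $t$. Adding these hypersurfaces to $Z$ completes the proof.
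\end{proof}

\begin{thebibliography}{99}

\bibitem{BD11} M.~Baker and L.~DeMarco, \emph{Preperiodic points and unlikely intersections}, Duke Math. J. \textbf{159} (2011).

\bibitem{BD13} M.~Baker and L.~DeMarco, \emph{Special curves and postcritically finite polynomials}, Forum Math. Pi \textbf{1} (2013).

\bibitem{BS} F.~Balla\"y and M.~Sombra, \emph{Approximation of adelic divisors and equidistribution of small points}, arXiv:2407.14978.

\bibitem{BMZ} E.~Bombieri, D.~Masser and U.~Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Int. Math. Res. Not. (1999).

\bibitem{BE} X.~Buff and A.~Epstein, \emph{Bifurcation measure and postcritically finite rational maps}, in: Complex Dynamics, A~K~Peters, 2009.

\bibitem{CLD} A.~Chambert-Loir and A.~Ducros, \emph{Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich}, arXiv:1204.6277.

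\bibitem{CLT} A.~Chambert-Loir and A.~Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier \textbf{59} (2009).

\bibitem{DGKNTY} L.~DeMarco, D.~Ghioca, H.~Krieger, K.~D.~Nguyen, T.~J.~Tucker and H.~Ye, \emph{Bounded height in families of dynamical systems}, Int. Math. Res. Not. (2019); arXiv:1703.05365.

\bibitem{DM} L.~DeMarco and N.~M.~Mavraki, \emph{The geometry of preperiodic points in families of maps on $\bP^N$}, arXiv:2407.10894.

\bibitem{Dujardin} R.~Dujardin, \emph{The supports of higher bifurcation currents}, Ann. Fac. Sci. Toulouse Math. \textbf{22} (2013).

\bibitem{EvS} A.~Eremenko and S.~van Strien, \emph{Rational maps with real multipliers}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem{FG} C.~Favre and T.~Gauthier, \emph{The arithmetic of polynomial dynamical pairs}, Ann. of Math. Stud. 214, Princeton University Press, 2022.

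\bibitem{Gauthier} T.~Gauthier, \emph{Dynamical pairs with an absolutely continuous bifurcation measure}, Ann. Fac. Sci. Toulouse Math. (2023); arXiv:1810.02385.

\bibitem{GHN} D.~Ghioca, L.-C.~Hsia and K.~D.~Nguyen, \emph{Simultaneously preperiodic points for families of polynomials in normal form}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem{GHT} D.~Ghioca, L.-C.~Hsia and T.~J.~Tucker, \emph{Unlikely intersection for two-parameter families of polynomials}, Int. Math. Res. Not. (2016); arXiv:1507.04993.

\bibitem{GN} D.~Ghioca and K.~D.~Nguyen, \emph{A dynamical variant of the Pink--Zilber conjecture}, Algebra Number Theory \textbf{12} (2018).

\bibitem{GS} D.~Ghioca and N.~Shadgar, \emph{Collision parameters in higher-dimensional families of polynomials}, arXiv:2611.05785.

\bibitem{Huguin} V.~Huguin, \emph{Moduli spaces of polynomial maps and multipliers at small cycles}, arXiv:2412.19335.

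\bibitem{JX} Z.~Ji and J.~Xie, \emph{A proof of DAO}, arXiv:2612.28537.

\bibitem{MZ} D.~Masser and U.~Zannier, \emph{Torsion anomalous points and families of elliptic curves}, Amer. J. Math. \textbf{132} (2010).

\bibitem{MS} A.~Medvedev and T.~Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. \textbf{179} (2014).

\bibitem{Schmidt} H.~Schmidt, \emph{Polynomial dynamics and local analysis of small and grand orbits}, arXiv:2009.07609.

\bibitem{Tan} Tan Lei, \emph{Similarity between the Mandelbrot set and Julia sets}, Comm. Math. Phys. \textbf{134} (1990).

\bibitem{YZ} X.~Yuan and S.-W.~Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

\bibitem{Zannier} U.~Zannier, \emph{Some problems of unlikely intersections in arithmetic and geometry}, Ann. of Math. Stud. 181, Princeton University Press, 2012.

\end{thebibliography}

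\end{document}
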